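# On the Erdős–Rado theorem for topological spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the consistency, modulo strong cardinals, of a topological Erdős–Rado theorem. There is a compact Hausdorff space in which, for every $n$, every colouring of the $n$-element sets by countably many colours has homogeneous copies of all countable scattered regular spaces. In ZFC no other countable space can be obtained, already for pairs. In particular, it is independent of ZFC whether some compact space satisfies $X\to(\omega+1)^2_\omega$. The proof uses a large failure of the singular cardinal hypothesis, and large cardinals cannot be avoided.

## Annotated Content

**§1 Stepping up from a singular cardinal with large power**

[We start with a singular $\mu$ such that $2^\mu$ is large enough to have free sets. We force a space $X$ which satisfies with exponent $n+1$ the relations which small ground model spaces satisfy with exponent $n$.]

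**§2 Consistency from strong cardinals**

[We obtain the assumption of §1. One step gives CH together with ${}^{\omega_1}2\to(\alpha+1)^2_\omega$ for all $\alpha<\omega_1$. Infinitely many steps give the full theorem, 2.5.]

**§3 Necessity**

[The homogeneous space has to be scattered. If $0^\sharp$ does not exist, not even a convergent sequence can be obtained.]

## §1 Stepping up from a singular cardinal with large power

Shelah [Sh] considers the relation $X\to(Y)^n_\theta$ between topological spaces and proves its consistency for $n=1$ and $Y$ the Cantor set. Here we treat $n\ge2$.

For finitely many colours there is a substantial positive theory; see [RT], [In]. For infinitely many colours the difficulty begins with the convergent sequence. Hajnal, Juhász and Weiss [HJW] used a combinatorial principle to show that no space satisfies $X\to(\omega+1)^2_\omega$, and that for triples no countable nondiscrete space can be obtained. Juhász and Shelah [JS] found in $L$ a space in which every countable colouring of triples has some nondiscrete homogeneous set. We know of no earlier model in which a homogeneous convergent sequence can be guaranteed.

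The main theorem, 1.3, is a topological form of the Erdős–Rado stepping-up lemma. It is applied in 2.4 and 2.5.

**1.1 Definition.** All spaces are Hausdorff. Ordinals carry the order topology unless we say otherwise, and ${}^\kappa2$ is the Cantor cube.

1) As in [Sh], $X\to_w(Y)^n_\theta$ means that every $c:[X]^n\to\theta$ is constant on $[Y']^n$ for some subspace $Y'$ homeomorphic to $Y$. We write $X\to(Y)^n_\theta$ if $Y'$ can always be chosen closed.

2) An *ordered space* is a well ordered set with a topology which has a clopen basis and in which every initial segment is open.

3) A *pattern* is a countably infinite ordered space whose topology includes the order topology. For example, every countably infinite ordinal is a pattern.

4) For an ordered space $K$ and a pattern $Y$, we write $K\Rightarrow(Y)^n_\theta$ if every $c:[K]^n\to\theta$ has a homogeneous set which is the image of $Y$ under an order preserving homeomorphism.

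**1.2 Definition.** $\mathrm{Fr}(\mu,\lambda)$ means:

- (a) $\mu$ is a strong limit cardinal of cofinality $\aleph_0$, and $\mu<\lambda\le2^\mu$;
- (b) every $F:[\lambda]^{<\aleph_0}\to[\lambda]^{\le\mu}$ has a free set $H\subseteq\lambda$ of cardinality $\mu$. Here *free* means that $z\notin F(s)$ whenever $s\subseteq H$ is finite and $z\in H\setminus s$.

In forcing, $p\le q$ means that $q$ is stronger. A forcing is *strategically $\kappa$-complete* if, in the game of building an increasing sequence of any given length $<\kappa$, the player who moves at even stages (including limits) has a strategy which always supplies a legal move.

**1.3 Theorem.** Assume

- (A) $\mathrm{Fr}(\mu,\lambda)$;
- (B) $\aleph_0<\kappa=\kappa^{<\kappa}<\mu$.

Then there is a strategically $\kappa$-complete, $\kappa^+$-c.c. forcing $P$ of cardinality $\le2^\mu$ which adds an ordered space $X$ on $\lambda$ and a continuous one-to-one map $\pi:X\to{}^\kappa2$ with the following property. Suppose that in $V$

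- (a) $K$ is an ordered space on an ordinal $\tau\le\kappa$;
- (b) $K\Rightarrow(\alpha)^n_\theta$, where $1\le n<\omega\le\alpha<\omega_1$ and $\theta<\kappa$;
- (c) $Y$ is a pattern of order type $\le\alpha+1$.

Then in $V^P$ we have $X\Rightarrow(Y)^{n+1}_\theta$. Moreover, the homogeneous copy can be chosen closed in $X$ and such that $\pi$ is an embedding on it. Hence $X\to(Y)^{n+1}_\theta$ and ${}^\kappa2\to_w(Y)^{n+1}_\theta$.

**1.4 Remark.** From [Sh, §1] we take the idea of forcing clopen sets while generically declaring members of a ground model almost disjoint family to be subspaces. We also take from there the use of free sets to amalgamate conditions. The sequence in $(*)_8$ below is an end-homogeneous sequence as in [ER], and $(*)_0$ is a diagonalization of the kind familiar from Shelah's black boxes.

The difficulty is that the Erdős–Rado argument gives a homogeneous set with no reason to belong to the almost disjoint family. We use freeness to expand this one set into a $\mu$-branching tree of such sets, and the family contains a branch of every such tree.

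*Proof of 1.3.* Let $Y$ be a pattern whose set of points is $\omega$; its well ordering need not be the usual one. A *$Y$-labelling* is a one-to-one function $g$ from the nonempty finite sequences of ordinals $<\mu$ into $\lambda$ such that, for every $\rho\in{}^\omega\mu$, the map
$$k\mapsto g(\rho\restriction(k+1))$$
is order preserving from $Y$ into $\lambda$. Let $A_{Y,g,\rho}$ be the range of this map, with the topology copied from $Y$.

$(*)_0$ There is a family $\mathcal A$ of patterns, each a subset of $\lambda$ in its natural order, such that distinct members have finite intersection, and for every $Y$ and every $Y$-labelling $g$ some $A_{Y,g,\rho}$ belongs to $\mathcal A$.

[Why? There are at most $2^{2^{\aleph_0}}\cdot\lambda^\mu=2^\mu=\mu^{\aleph_0}$ pairs $(Y,g)$. List them in order type $\le2^\mu$ and choose the sets by induction. If $B$ is countable and $B\cap A_{Y,g,\rho}$ is infinite, then infinitely many initial segments of $\rho$ lie in the countable set $g^{-1}[B]$. So each earlier choice excludes at most $2^{\aleph_0}$ sequences $\rho$, and some $\rho$ remains.]

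Call $S\subseteq\mathcal A$ *sparse* if it can be well ordered so that each member has finite intersection with the union of the earlier ones. Call a set $v$ *$S$-closed* if each member of $S$ is included in $v$ or has finite intersection with $v$. Finite sets and members of $\mathcal A$ are $S$-closed, and so are finite unions of $S$-closed sets.

$(*)_1$ Suppose that $S$ is sparse, $v$ is $S$-closed, $w$ is an ordinal and $U\subseteq v\cap(w+1)$. Suppose that $U\cap A$ is clopen in $A$ for every $A\in S$ included in $v$. Then there is $U'\subseteq(v\cup\bigcup S)\cap(w+1)$ such that $U'\cap v=U$ and $U'\cap A$ is clopen in $A$ for every $A\in S$.

[Why? Treat the members of $S$ not included in $v$ in an order witnessing sparseness. When we reach $A$, membership in $U'$ has been decided for finitely many of its points, and those put into $U'$ are $\le w$. The set $A\cap(w+1)$ is open in $A$, and $A$ is Hausdorff with a clopen basis. So some clopen subset of $A$ included in $w+1$ respects these decisions. Let it be $U'\cap A$.]

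A condition in $P$ is a triple $p=(u^p,S^p,\langle U^p_w:w\in u^p\rangle)$ such that:

- $(\alpha)$ $u^p$ is a subset of the ordinal sum $\lambda+\kappa$, and $|u^p|<\kappa$;
- $(\beta)$ $S^p\subseteq\mathcal A$ is sparse and $\bigcup S^p\subseteq u^p$ (so $|S^p|<\kappa$);
- $(\gamma)$ $w\in U^p_w\subseteq u^p\cap(w+1)$;
- $(\delta)$ $U^p_w\cap A$ is clopen in $A$ for $w\in u^p$ and $A\in S^p$.

If $v\subseteq u^q$ is $S^q$-closed, let
$$q\restriction v=\bigl(v,\ \{A\in S^q:A\subseteq v\},\ \langle U^q_w\cap v:w\in v\rangle\bigr).$$
We put $p\le q$ if $u^p$ is an $S^q$-closed subset of $u^q$ and $p=q\restriction u^p$. This is a partial order of cardinality $\le2^\mu$. Any new point $w$ can be added to a condition: put $U_w=\{w\}$ and change nothing else.

$(*)_2$ If $\langle p_\xi:\xi<\delta\rangle$ is increasing, $\delta<\kappa$, and each limit term is the union of its predecessors, then the union of the sequence is an upper bound in $P$. Hence $P$ is strategically $\kappa$-complete and adds no sequences of ordinals of length $<\kappa$.

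[Why? Only sparseness needs checking. Order the members first by the stage at which they appear, and then by a witnessing order for that stage. A member which first appears at stage $\xi+1$ has finite intersection with $u^{p_\xi}$, and this set includes all members from earlier stages.]

Say that $p^0,p^1$ *agree* if

- $U^{p^0}_w\cap u^{p^1}=U^{p^1}_w\cap u^{p^0}$ for $w\in u^{p^0}\cap u^{p^1}$;
- for $\ell<2$, every member of $S^{p^\ell}\setminus S^{p^{1-\ell}}$ has finite intersection with $u^{p^{1-\ell}}$.

Compatible conditions agree. We need a strong converse.

$(*)_3$ Suppose that $p^0,p^1$ agree. Put $u=u^{p^0}\cup u^{p^1}$ and $S=S^{p^0}\cup S^{p^1}$. Let $Z\subseteq u$ have finite intersection with each member of $S$. For $w\in u$ let $B_w\subseteq Z\cap(w+1)$, and assume
$$B_w\cap u^{p^\ell}=U^{p^\ell}_w\cap Z\qquad\text{whenever }w\in u^{p^\ell}.$$
Then there is $q\ge p^0,p^1$ with $u^q=u$, $S^q=S$ and $U^q_w\cap Z=B_w$ for all $w\in u$. In particular, taking $Z=\emptyset$, conditions which agree are compatible.

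[Why? The family $S$ is sparse: put $S^{p^0}$ first. If $w$ belongs to both conditions, take $U^q_w=U^{p^0}_w\cup U^{p^1}_w$. If it belongs only to $p^\ell$, apply $(*)_1$ to $v=u^{p^\ell}\cup Z$ and $U=U^{p^\ell}_w\cup B_w$. This is allowed because $v$ is $S$-closed and the members of $S$ included in $v$ are exactly those of $S^{p^\ell}$.]

Let $\chi$ be a large enough regular cardinal.

$(*)_4$ Suppose that $N\prec(\mathcal H(\chi),\in)$ has cardinality $\kappa$, is closed under sequences of length $<\kappa$, and contains $\kappa,\mathcal A,P$. For $q\in P$, the condition $q\restriction N:=q\restriction(u^q\cap N)$ is defined and belongs to $N$. Every $q'\in N$ extending it agrees with $q$. Consequently $P$ satisfies the $\kappa^+$-c.c.

[Why? Note that $\kappa\subseteq N$. If $A\in\mathcal A$ and $A\cap N$ is infinite, then $A\cap N\in N$ and $A$ is the only member of $\mathcal A$ including this set. So $A\in N$ and $A\subseteq N$. Thus $q\restriction N$ is defined, and it lies in $N$ by closure.

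If $q\restriction N\le q'\in N$, then $u^{q'}\cap u^q=u^q\cap N$. The members of $S^q\setminus S^{q'}$ have finite intersection with $N$, and the members of $S^{q'}\setminus S^q$ have finite intersection with $u^q\cap N$. So $q,q'$ agree.

Given a maximal antichain $I$, take such an $N$ with $I\in N$. We can choose $q'$ above a member of $I\cap N$. So every $q$ is compatible with a member of $I\cap N$, and therefore $I\subseteq N$.]

Let $G\subseteq P$ be generic and put $U_w=\bigcup\{U^p_w:p\in G,\ w\in u^p\}$. Let $X$ be $\lambda$ with the topology generated by the sets $U_w\cap\lambda$, for $w<\lambda+\kappa$, and their complements. By clause $(\gamma)$ it is an ordered space. Define $\pi(z)(\gamma)=1$ iff $z\in U_{\lambda+\gamma}$; this map is continuous. Call $A$ *active* if $A\in S^p$ for some $p\in G$.

$(*)_5$ The map $\pi$ is one-to-one. Every active $A$ is closed in $X$, its subspace topology is its given topology, and $\pi\restriction A$ is an embedding.

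[Why? By clause $(\delta)$, each $U_w\cap A$ is clopen in $A$. Given $p$, let $v\subseteq u^p\cap\lambda$ be a finite set, or the union of a finite set and one $A\in S^p$. Let $b\subseteq v$, with $b\cap A$ clopen in the second case. By $(*)_1$ we can add a new $w\in[\lambda,\lambda+\kappa)$ with $U_w\cap v=b$.

So by genericity the coordinates of $\pi$ separate any two points, separate an active $A$ from any point outside it, and induce every clopen subset of $A$.]

Now fix $K,\tau,\alpha,n,\theta,Y$ as in (a)–(c), with $\omega$ the set of points of $Y$. Suppose that $p^*\Vdash\dot c:[\lambda]^{n+1}\to\theta$. By $(*)_5$ it suffices to find an extension of $p^*$ which makes a copy of $Y$ active and forces it to be homogeneous.

For $s\in[\lambda]^{n+1}$ choose a maximal antichain $I_s$ above $p^*$, consisting of conditions $r$ which decide $\dot c(s)$ and satisfy $s\subseteq u^r$. Say that $q$ *settles $s$ with colour $i$* if it extends some $r\in I_s$ forcing $\dot c(s)=i$. Put
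$$W_s=\bigcup\{u^r:r\in I_s\}=\{w_{s,j}:j<\kappa\},$$
where repetitions are allowed.

Fix a well ordering of $\mathcal H(\chi)$. For finite $s\subseteq\lambda$ let $M(s)$ be the Skolem hull of
$$(\mu+1)\cup s\cup\{\lambda,\mathcal A,P,p^*,\dot c,\langle I_t:t\in[\lambda]^{n+1}\rangle\}.$$
It has cardinality $\mu$, and it includes each of its members of cardinality $\le\mu$.

$(*)_6$ There is $H_1\subseteq\lambda$ of order type $\kappa^+$ such that:

- (i) $M(s)\cap H_1=s$ for finite $s\subseteq H_1$. In particular $W_s\cap H_1=s$ for $s\in[H_1]^{n+1}$.
- (ii) For $s,t\in[H_1]^{n+1}$, the truth value of $w_{s,j}=w_{t,k}$ depends only on $j$, $k$ and the way in which $s$ and $t$ are interlaced.

[Why? By (A), the map $s\mapsto M(s)\cap\lambda$ has a free set of cardinality $\mu$. Colour each $(2n+2)$-element subset of it by the list of equalities as in (ii) which hold among its subsets. There are at most $2^\kappa$ colours and $\mu$ is a strong limit, so the Erdős–Rado theorem applies.]

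Let $H$ consist of the elements of $H_1$ with even index. Choose $N$ as in $(*)_4$ containing also $H,K,p^*,\dot c$ and the sequence of the $I_s$. Then $H\cap N$ is a proper initial segment of $H$ with no last element. Put $x=\min(H\setminus N)$.

Say that $w$ is *private to* $z\in H$ if every $s\in[H]^{n+1}$ with $w\in W_s$ contains $z$. By $(*)_6$(i), $x$ is private to itself.

$(*)_7$ If $s\in[(H\cap N)\cup\{x\}]^{n+1}$, then every $w\in W_s\setminus N$ is private to $x$.

[Why? If $s\subseteq N$ then $W_s\subseteq N$, so we may assume $x=\max s$. Suppose that $w=w_{s,j}=w_{t,k}$ with $x\notin t\in[H]^{n+1}$. Obtain $s^+$ from $s$ by replacing $x$ by its successor in $H_1$, which is not in $H$. The pairs $(s,t)$ and $(s^+,t)$ are interlaced in the same way. So $w_{s^+,j}=w=w_{s,j}$.

Obtain $s^-$ from $s$ by replacing $x$ by a member of $H\cap N$ above the rest of $s$. The pairs $(s^-,s)$ and $(s,s^+)$ are interlaced in the same way. Hence $w=w_{s^-,j}\in N$, a contradiction.]

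We next choose an increasing sequence $\langle z_\xi:\xi<\tau\rangle$ in $H\cap N$ which imitates $x$. Put $z_\tau=x$, and write
$$Z_\xi=\{z_\eta:\eta<\xi\}\cup\{x\},\qquad z[a]=\{z_\eta:\eta\in a\}.$$
When a point $w$ first enters one of our conditions, we give it a set $b_w\subseteq\tau+1$ which is never changed. This set prescribes which of the $z_\eta$, including those chosen later, belong to $U_w$.

For $\xi\le\tau$, let $\mathcal B_\xi$ consist of the empty set, the clopen subsets of $K$ included in $\eta+1$ for some $\eta<\xi$, and the complements in $\tau+1$ of all these sets. Call $q\ge p^*$ *$\xi$-good* if:

- (G1) $Z_\xi\subseteq u^q$, and every member of $S^q$ has finite intersection with $H$;
- (G2) for $w\in u^q$ and $z_\eta\in Z_\xi$, we have $z_\eta\in U^q_w$ iff $\eta\in b_w$;
- (G3) if $w\in u^q\setminus N$, then $w$ is private to $x$ and $b_w\in\mathcal B_\xi$;
- (G4) if $w\in u^q\cap N$, then either $b_w\in\mathcal B_\xi$, or there are $\eta<\xi$ and $b\in\mathcal B_\xi$ such that $w$ is private to $z_\eta$ and $b_w=b\cap(\eta+1)$.

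In all these cases $\xi\in b_w$ iff $\tau\in b_w$.

$(*)_8$ We can choose the $z_\xi$, the $b_w$, a colouring $d:[\tau]^n\to\theta$, and an increasing continuous sequence of conditions $q_\xi$ (for $\xi\le\tau$ with $\xi<\kappa$), so that $q_\xi$ is $\xi$-good and settles $z[a]\cup\{z_\zeta\}$ with colour $d(a)$ whenever $a\in[\xi]^n$ and either $\max a<\zeta<\xi$ or $\zeta=\tau$.

[Why? Obtain $q_0$ by adding the point $x$ to $p^*$. Put $b_x=\tau+1$, and $b_w=\emptyset$ for $w\in u^{p^*}$. This condition is $0$-good, since $u^{p^*}\subseteq N\cap M(\emptyset)$. At limits take unions. Given $q=q_\xi$ with $\xi<\tau$, we proceed in two steps.

*Step 1: choosing $z_\xi$.* Let $v=u^q\cap N$. The following demands on a pair $(q',z)$ are satisfied by $(q,x)$:

1. $q'\ge q\restriction N$, and every member of $S^{q'}$ has finite intersection with $H$;
2. $z\in(H\cap u^{q'})\setminus v$, and $z>z_\eta$ for all $\eta<\xi$;
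3. $q'$ settles $z[a]\cup\{z\}$ with colour $d(a)$ for every $a\in[\xi]^n$;
4. for $w\in v$, we have $z\in U^{q'}_w$ iff $\xi\in b_w$;
5. every $w\in u^{q'}\setminus v$ is private to $z$, and there is $b\in\mathcal B_\xi$ such that $z_\eta\in U^{q'}_w$ iff $\eta\in b$ (for $\eta<\xi$), and $z\in U^{q'}_w$ iff $\xi\in b$.

All the parameters belong to $N$. This includes $\langle z_\eta:\eta<\xi\rangle$, $d\restriction[\xi]^n$ and $\{w\in v:\xi\in b_w\}$, by closure. So there is such a pair $(q',z)$ in $N$. Put $z_\xi=z$. For $w\in u^{q'}\setminus v$ put $b_w=b\cap(\xi+1)$, with $b$ as in 5.

By $(*)_4$ the conditions $q,q'$ agree. Apply $(*)_3$ to them, with
$$Z=Z_{\xi+1},\qquad B_w=\{z_\eta\in Z:\eta\in b_w\}.\tag{$\dagger$}$$
We have $Z\cap u^q=Z_\xi$ and $Z\cap u^{q'}=Z\setminus\{x\}$. So the required equalities follow from (G2), 1, 4 and 5.

The only instance of $B_w\subseteq w+1$ not already supplied by $q$ or $q'$ is when $w\in u^q\setminus N$ and $\xi\in b_w$. Then $\tau\in b_w$, so $x\in U^q_w$ and $w\ge x>z_\xi$. The resulting common extension is $(\xi+1)$-good.

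*Step 2: settling the new sets.* There are fewer than $\kappa$ sets $a\in[\xi+1]^n$ containing $\xi$. We treat them one after another, taking unions at limits.

Let $q$ now be the current $(\xi+1)$-good condition and put $s=z[a]\cup\{x\}$. Choose $r\in I_s$ compatible with $q$, and let $d(a)$ be the colour which $r$ forces. By $(*)_6$(i) we have $u^r\cap H=s$.

For $\eta\in a$ choose a clopen subset $O_\eta\subseteq\eta+1$ of $K$ with $O_\eta\cap a=\{\eta\}$. Given $w\in u^r\setminus u^q$, let $O$ be the union of those $O_\eta$ for which $U^r_w$ contains exactly one of $z_\eta,x$. Put
$$b_w=\begin{cases}O&\text{if }x\notin U^r_w,\\(\tau+1)\setminus O&\text{if }x\in U^r_w.\end{cases}$$
Then $b_w\in\mathcal B_{\xi+1}$, and $b_w$ describes $U^r_w\cap s$ correctly.

With the notation $(\dagger)$ we also have $B_w\subseteq w+1$. In the first case every member of $B_w$ is at most some member of $U^r_w$, and in the second case $w\ge x$. For $w\in u^q$ the hypotheses of $(*)_3$ follow from (G2), from $Z\subseteq u^q$, and from the agreement of $q$ and $r$.

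So $(*)_3$ gives a common extension of $q$ and $r$. It is $(\xi+1)$-good: (G1) holds because $u^r\cap H$ is finite, and (G3) holds by $(*)_7$. Let $q_{\xi+1}$ be the condition obtained after all the sets $a$ have been treated.]

Apply (b) to $d$. We get $E_0\subseteq\tau$ of order type $\alpha$, homogeneous with some colour $i$, on which $K$ induces the order topology of $E_0$. Put
$$\xi^*=\sup\{\eta+1:\eta\in E_0\}<\kappa,\qquad q^*=q_{\xi^*},\qquad E=E_0\cup\{\tau\}.$$
For each $s\in[z[E]]^{n+1}$, choose by $(*)_8$ a condition $r_s\in I_s$ with $r_s\le q^*$ and $r_s\Vdash\dot c(s)=i$. Let $u^*$ be the union of the sets $u^{r_s}$. It includes $u^{p^*}$ and $z[E]$.

$(*)_9$ For $w\in u^*$, the set $b_w\cap E$ is clopen in the order topology of $E$.

[Why? Suppose that $b$ is clopen in $K$ and included in $\eta+1$ for some $\eta<\xi^*$. We can take $\eta\in E_0$. Then $b\cap E$ is a clopen subset of $E\cap(\eta+1)$, which is clopen in $E$. So every member of $\mathcal B_{\xi^*}$ has clopen trace on $E$.

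The remaining possibility is that $b_w=b\cap(\eta+1)$, where $b\in\mathcal B_{\xi^*}$ and $w$ is private to $z_\eta$. Since $w\in W_s$ for some $s\subseteq z[E]$, we get $\eta\in E$. So again the trace is clopen.]

Let $k\mapsto y^*_k$ be the order isomorphism of $Y$ onto an initial segment of $z[E]$. The topology of $Y$ includes its order topology. So by (G2) and $(*)_9$, for every $w\in u^*$ the set
$$t^*(w)=\{k<\omega:y^*_k\in U^{q^*}_w\}$$
is clopen in $Y$.

We have found a homogeneous set on which the relevant sets $U_w$ are clopen. It remains to replace it by a member of $\mathcal A$.

Let $T$ be the tree of finite sequences $\langle(y_k,p_k,t_k):k<m\rangle$ such that, with $p_{-1}=p^*$:

- (T1) $y_k<\lambda$, and $k\mapsto y_k$ preserves the order of $Y$;
- (T2) $p_{k-1}\le p_k$ in $P$, and $y_k\in u^{p_k}\setminus u^{p_{k-1}}$;
- (T3) $p_k$ forces that $\dot c$ has the value $i$ on $[\{y_0,\dots,y_k\}]^{n+1}$;
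- (T4) $t_k$ is a function from $u^{p_k}$ to the clopen subsets of $Y$, extending the earlier $t_j$;
- (T5) for $w\in u^{p_k}$ and $j\le k$, we have $y_j\in U^{p_k}_w$ iff $j\in t_k(w)$.

There are fewer than $\mu$ patterns on $\omega$. So $Y\in M(\emptyset)$, and hence $T\in M(\emptyset)$. Put $M_m=M(\{y^*_k:k<m\})$. By $(*)_6$(i) we have $y^*_m\notin M_m$.

$(*)_{10}$ The tree $T$ has a branch $\langle(y^*_k,p^*_k,t^*_k):k<\omega\rangle$ whose initial segment $\sigma_m$ of length $m$ belongs to $M_m$, for every $m$.

[Why? Put
$$v_k=u^{p^*}\cup\{y^*_0,\dots,y^*_k\}\cup\bigcup\bigl\{u^{r_s}:s\in[\{y^*_0,\dots,y^*_k\}]^{n+1}\bigr\}.$$
This is a finite union of $S^{q^*}$-closed sets, so we can put $p^*_k=q^*\restriction v_k$ and $t^*_k=t^*\restriction v_k$. The condition $p^*_k$ extends $p^*$ and each $r_s$ appearing in the union.

Since $r_s\in I_s\subseteq M(s)$, we have $v_k\in M_{k+1}$. There are at most $2^\kappa$ conditions with set of points $v_k$, and at most $2^\kappa$ functions from $v_k$ to $\mathcal P(\omega)$. So $p^*_k,t^*_k\in M_{k+1}$.

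Finally $y^*_{k+1}\notin v_k$ because $v_k\subseteq M_{k+1}$, and likewise $y^*_0\notin u^{p^*}$. Thus (T1)–(T5) hold.]

For $T'\subseteq T$ and $\sigma\in T$, let
$$\mathrm{nx}(\sigma,T')=\{y:\sigma^\frown\langle(y,p,t)\rangle\in T'\text{ for some }p,t\}.$$

$(*)_{11}$ There is $T_\infty\subseteq T$ containing the empty sequence such that $|\mathrm{nx}(\sigma,T_\infty)|>\mu$ for every $\sigma\in T_\infty$.

[Why? Put $T_0=T$ and $T_{\beta+1}=\{\sigma\in T_\beta:|\mathrm{nx}(\sigma,T_\beta)|>\mu\}$, and take intersections at limits. Let $T_\infty$ be the eventual value.

Suppose that $\sigma_m\notin T_\infty$, and let $\beta_m$ be the last $\beta$ with $\sigma_m\in T_\beta$. The set $\mathrm{nx}(\sigma_m,T_{\beta_m})$ belongs to $M_m$ and has cardinality $\le\mu$. So it is included in $M_m$ and omits $y^*_m$. Hence $\sigma_{m+1}\notin T_{\beta_m}$, which means that $\beta_{m+1}$ is defined and smaller than $\beta_m$. There is no infinite decreasing sequence of ordinals, so $\sigma_0\in T_\infty$.]

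By induction on the length of $\eta\in{}^{<\omega}\mu$, choose $\sigma^\eta\in T_\infty$ of the same length, extending the nodes chosen for the initial segments of $\eta$. For nonempty $\eta$ let $g(\eta)$ be the last $y$-entry of $\sigma^\eta$. By $(*)_{11}$ we can make $g$ one-to-one, and by (T1) it is then a $Y$-labelling.

By $(*)_0$ there is therefore a branch $\langle(y_k,p_k,t_k):k<\omega\rangle$ of $T$ such that $A=\{y_k:k<\omega\}$, with the topology copied from $Y$, belongs to $\mathcal A$. Let $p$ be the union of the $p_k$, which is a condition by $(*)_2$. Obtain $p^+$ from $p$ by adding $A$ to $S^p$.

The family $S^p\cup\{A\}$ is sparse: put $A$ first and use almost disjointness. For $w\in u^{p_k}$, clauses (T4) and (T5) give $U^p_w\cap A=\{y_j:j\in t_k(w)\}$, which is clopen in $A$. So $p^+\in P$.

By (T2) each $A\cap u^{p_k}$ is finite. So $p^+$ extends every $p_k$, although it need not extend $p$. By (T3) it forces that the active set $A$ is homogeneous. $\square_{1.3}$

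## §2 Consistency from strong cardinals

We obtain $\mathrm{Fr}(\mu,\lambda)$ by making $2^\mu$ reach a cardinal which was measurable in the ground model. For this we quote a theorem of Gitik and Magidor. We then supply the starting points for 1.3 and iterate.

**2.1 Claim.**

1) If $\lambda$ is measurable, $\aleph_0\le\mu<\lambda$ and $Q$ satisfies the $\mu^{++}$-c.c., then clause (b) of 1.2 holds in $V^Q$.

2) $\mathrm{Fr}(\mu,\lambda)$ is preserved by forcings of cardinality $<\mu$.

*Proof.* 1) By the chain condition, any $F$ as in 1.2(b) is covered by ground model functions $F_j:[\lambda]^{<\aleph_0}\to\lambda$, for $j<\mu^+$. That is, $F(s)\subseteq\{F_j(s):j<\mu^+\}$.

In $V$ take a set of order type $\lambda$ which is indiscernible for all the relations $z=F_j(s)$. Let $H$ consist of its elements of even index. If $s\subseteq H$, $z\in H\setminus s$ and $z=F_j(s)$, then the next indiscernible after $z$ also equals $F_j(s)$. This is impossible, so $H$ is free.

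2) Clause (a) is preserved, and every new $F$ is covered by a ground model set mapping with values of cardinality $\le\mu$. $\square_{2.1}$

**2.2 Fact.**

1) ([GM]; see [Gi, §3].) Assume that $\mu$ is strong, $\lambda>\mu^+$ is regular, and GCH holds at all cardinals $\ge\mu$. Then there is a forcing $Q$ with a direct extension order $\le^*$ such that:

- $|Q|\le2^\lambda$, and $Q$ satisfies the $\mu^{++}$-c.c. and preserves cardinals;
- $\le^*$ is $\mu$-complete;
- $Q$ has the Prikry property, that is, every statement is decided by a direct extension of any given condition;
- $Q$ forces $\mathrm{cf}(\mu)=\aleph_0$ and $2^\mu\ge\lambda$.

In particular $Q$ adds no bounded subsets of $\mu$. (The theorem is usually stated under full GCH. The instances below $\mu$ play no role.)

2) ([Gi, §6].) A Magidor iteration of forcings with the Prikry property has the Prikry property. Here the support is full, an extension is direct in all but finitely many coordinates, and a direct extension is direct in all of them.

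By 2.1(1), if $\lambda$ is measurable then the forcing of 2.2(1) forces $\mathrm{Fr}(\mu,\lambda)$.

**2.3 Claim.**

1) If $\kappa>\aleph_0$ is regular, then $\kappa\Rightarrow(\alpha)^1_\theta$ for all $\theta<\kappa$ and $\omega\le\alpha<\omega_1$.

2) Every countably infinite scattered regular space has a well ordering which makes it a pattern.

*Proof.* 1) Some colour contains a stationary set $S$ of ordinals of countable cofinality. If $\kappa=\aleph_1$, then $S$ contains a closed set of order type $\alpha+1$, by Friedman's theorem [Fr].

In general, collapse $\kappa$ to $\aleph_1$ by countable conditions. This preserves the stationarity of $S$ and adds no countable sets of ordinals, so the same conclusion holds in $V$.

2) For metrizable spaces this follows from the classical embedding into a countable ordinal [KU]. The general case is similar. The space $Y$ has a clopen basis. Call a clopen set *good* if it has a continuous one-to-one map into a countable ordinal.

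Clopen subsets of good sets are good. Countably many disjoint good sets can be mapped into consecutive nonempty clopen intervals of a countable ordinal. So a clopen set which is covered by good sets is good.

We show by induction on the Cantor–Bendixson rank that every $y$ has a good neighbourhood. Choose clopen sets $O_0\supseteq O_1\supseteq\cdots$ with intersection $\{y\}$, such that all other points of $O_0$ have smaller rank. The sets $O_k\setminus O_{k+1}$ are good. Map them into consecutive intervals as above, and send $y$ to the supremum of these intervals. This shows that $O_0$ is good.

Hence $Y$ is good. Pull back the order of the ordinals. Each set $\{y':y'\le y\}$ is then clopen, as required. $\square_{2.3}$

**2.4 Conclusion.** Assume GCH, $\mu$ is strong, $\lambda>\mu$ is measurable, and $\kappa<\mu$ is regular and uncountable. Then in a cardinal preserving extension with no new bounded subsets of $\kappa$, for all $\theta<\kappa$:

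- (a) ${}^\kappa2\to(\alpha+1)^2_\theta$ for every $\alpha<\omega_1$;
- (b) ${}^\kappa2\to(\omega+1)^{n+1}_\theta$ whenever $n\ge1$ and the ordinary partition relation $\kappa\to(\omega)^n_\theta$ holds in $V$.

For $\kappa=\aleph_1$ we get CH together with ${}^{\omega_1}2\to(\alpha+1)^2_\omega$ for all countable $\alpha$. For $\kappa=\aleph_{\omega+1}$ we get ${}^\kappa2\to(\omega+1)^n_\omega$ for all $n\ge2$.

*Proof.* Force as in 2.2(1). Then $\mathrm{Fr}(\mu,\lambda)$ holds, $\kappa^{<\kappa}=\kappa$, and there are no new subsets of $\kappa$. Now force as in 1.3. For (a) take $K=\kappa$ with the order topology and use 2.3(1). For (b) take $K=\kappa$ with the discrete topology. The copies obtained are compact, hence closed. $\square_{2.4}$

**2.5 Conclusion.** Assume GCH and that there are infinitely many strong cardinals. Then in some forcing extension there are an uncountable cardinal $\nu$ and a space $X^*$ with a clopen basis such that, for every countably infinite regular space $Y$, the following are equivalent:

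- (a) $Y$ is scattered;
- (b) ${}^\nu2\to_w(Y)^n_\theta$ for all $2\le n<\omega$ and $\theta<\nu$;
- (c) $X^*\to(Y)^n_\theta$ for all $2\le n<\omega$ and $\theta<\nu$;
- (d) some Tychonoff space $X$ satisfies $X\to_w(Y)^2_\omega$.

The bound on $\theta$ in (b) is best possible. Colouring a pair by its first point of difference leaves no homogeneous triple.

*Proof.* Let $\mu_0<\mu_1<\cdots$ be strong, with supremum $\nu$. Let $\lambda_m$ be the first measurable cardinal above $\mu_m$, so $\lambda_m<\mu_{m+1}$.

Let $V_1$ be the extension by the Magidor iteration of length $\omega$ which uses at stage $m$ the forcing of 2.2(1) for $\mu_m,\lambda_m$. The part before stage $m$ has cardinality $<\mu_m$. So it preserves the strongness of $\mu_m$, the measurability of $\lambda_m$, and GCH from $\mu_m$ on. Thus $\mathrm{Fr}(\mu_m,\lambda_m)$ holds after stage $m$.

The rest of the iteration has the Prikry property and a $\mu_{m+1}$-complete direct extension order. So it adds no bounded subsets of $\mu_{m+1}$. Hence in $V_1$ we have $\mathrm{Fr}(\mu_m,\lambda_m)$ for all $m$, and each $\mu_m$ is still a limit of inaccessible cardinals.

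In $V_1$ choose inaccessible cardinals $\kappa_m<\mu_m$ with $\kappa_{m+1}>2^{\mu_m}$. Let $\langle P_m:m\le\omega\rangle$ be the full support iteration which uses at stage $m$ the forcing of 1.3 for $\kappa_m,\mu_m,\lambda_m$. It adds a space $X_m$ and a map $\pi_m$. The assumptions of 1.3 hold at that stage by 2.1(2), because $|P_m|<\kappa_m$.

Full support iterations preserve strategic completeness (see [Cu]). So the part from stage $m$ on adds no sequences of ordinals of length $<\kappa_m$. In particular, every topology on $\omega$ in the final model belongs to $V_1$. Also, no colourings of $X_m$ with fewer than $\kappa_m$ colours are added after stage $m$.

Fix $\the\kappa_m$ in the following sense: let $\theta<\nu$ and choose $m$ with $\theta<\kappa_m$. By 2.3(1) and 1.3, we have $X_m\Rightarrow(Y)^2_\theta$ for every pattern $Y$.

Suppose that $X_{m+j}\Rightarrow(Y)^{j+2}_\theta$ for every pattern $Y$, and in particular for every countably infinite ordinal. Since $X_{m+j}$ is an ordered space on $\lambda_{m+j}<\kappa_{m+j+1}$, it can serve as $K$ at the next stage. So $X_{m+j+1}\Rightarrow(Y)^{j+3}_\theta$ for every pattern $Y$.

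All these relations persist to the final model. In each of them the copies can be chosen closed, and embedded by the corresponding map $\pi_m$ into a subcube of ${}^\nu2$. Let $X^*$ be the topological sum of the $X_m$. By 2.3(2), clause (a) implies (b) and (c). Each of these implies (d), and (d) implies (a) by 3.1 below. $\square_{2.5}$

## §3 Necessity

Both restrictions in §2 are needed: the space $Y$ must be scattered, and some large cardinal strength must be assumed. Claim 3.1 is a Sierpiński-type argument. The conclusion of 3.2 is the negative relation of [HJW]. We include a proof from standard hypotheses, so that the independence result is self-contained.

**3.1 Claim.** Let $X$ be a Tychonoff space, well ordered by $\prec$. There is a colouring $e$ of $[X]^2$ by countably many colours such that, in any homogeneous set, each point has a neighbourhood containing no later point of the set. Hence every homogeneous set is scattered.

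*Proof.* Embed $X$ in some cube $[0,1]^\nu$. For $a\prec b$ let $\Delta(a,b)$ be the first coordinate at which they differ. Let $e(a,b)$ record a rational number strictly between the two values at this coordinate, and which of the values is larger.

Let $Y$ be homogeneous. By symmetry we may assume that, for a fixed rational $r$, we have $a(\Delta(a,b))<r<b(\Delta(a,b))$ for all $a\prec b$ in $Y$. If $a\prec b\prec c$ are in $Y$, then $\Delta(a,b)\ne\Delta(b,c)$. So
$$\Delta(a,c)=\min\{\Delta(a,b),\Delta(b,c)\}\le\Delta(a,b).$$
For fixed $a$, the ordinals $\Delta(a,b)$ are therefore nonincreasing in $b$, and form a finite set $D$. The neighbourhood $\{y:y(\gamma)<r\text{ for all }\gamma\in D\}$ is as required.

The first point of any nonempty subset of $Y$ is then isolated in that subset. $\square_{3.1}$

**3.2 Claim.** Assume that every singular $\rho>2^{\aleph_0}$ of countable cofinality satisfies $\rho^{\aleph_0}=\rho^+$ and $\square_\rho$. Then no Tychonoff space satisfies $X\to_w(\omega+1)^2_\omega$.

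*Proof.* The assumption implies, by the usual induction, that $\rho^{\aleph_0}=\rho$ for every $\rho\ge2^{\aleph_0}$ of uncountable cofinality. Write $\mathrm{cl}(A)$ for the least sequentially closed set including $A$, so that $|\mathrm{cl}(A)|\le(|A|+2)^{\aleph_0}$. Call a set *$\sigma$-closed* if it is a countable union of sequentially closed sets.

$(*)_1$ If $X=\{x_\gamma:\gamma<\nu\}$ has cardinality $\nu>2^{\aleph_0}$, then $X$ is the union of an increasing continuous chain $\langle X_\beta:\beta<\nu\rangle$ of $\sigma$-closed sets of cardinality $<\nu$, with $X_0=\emptyset$.

[Why? First suppose that $\nu$ is not the successor of a cardinal of countable cofinality. Put
$$X_\beta=\bigcup_{\gamma<\beta}\mathrm{cl}\{x_\xi:\xi\le\gamma\}.$$
This set has cardinality $<\nu$. It is sequentially closed if $\mathrm{cf}(\beta)>\aleph_0$, and $\sigma$-closed otherwise.

Now suppose that $\nu=\rho^+$ with $\mathrm{cf}(\rho)=\aleph_0$. Choose $\rho_k$ increasing to $\rho$ with $\rho_k^{\aleph_0}=\rho_k$, and a $\square_\rho$-sequence $\langle C_\beta\rangle$ with all $|C_\beta|<\rho$. Define sets of cardinality $\le\rho_k$ by $X_{0,k}=\emptyset$, $X_{\beta+1,k}=\mathrm{cl}(X_{\beta,k}\cup\{x_\beta\})$, and, for limit $\beta$,
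$$X_{\beta,k}=\begin{cases}\mathrm{cl}\bigl(\bigcup_{\gamma\in C_\beta}X_{\gamma,k}\bigr)&\text{if }|C_\beta|\le\rho_k,\\\emptyset&\text{otherwise.}\end{cases}$$
These sets increase with $k$, and the sets $\bigcup_kX_{\beta,k}$ increase with $\beta$. Put $X_\beta=\bigcup_{\gamma<\beta}\bigcup_kX_{\gamma,k}$. This is $\sigma$-closed if $\mathrm{cf}(\beta)\le\aleph_0$.

Suppose that $\mathrm{cf}(\beta)>\aleph_0$ and $|C_\beta|\le\rho_k$. By coherence, $\bigcup_{\gamma\in C_\beta}X_{\gamma,k}$ is the increasing union of the $X_{\gamma,k}$ over the accumulation points $\gamma$ of $C_\beta$. So it is sequentially closed. The union of these sets over all large $k$ is $X_\beta$.]

$(*)_2$ Every space $X$ has a well ordering $\prec$ and a colouring $d:[X]^2\to\omega$ such that no homogeneous set consists of a point and a sequence of earlier points converging to it.

[Why? We use induction on $|X|$. If $|X|\le2^{\aleph_0}$, there is a colouring with no homogeneous triple.

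Otherwise take a chain as in $(*)_1$. Order the layers $X_{\beta+1}\setminus X_\beta$ one after another. Inside each layer use the induction hypothesis, with even colours. Write $X_\beta=\bigcup_kD_{\beta,k}$, where each $D_{\beta,k}$ is sequentially closed. For $x\in X_{\beta+1}\setminus X_\beta$ and $z\in X_\beta$, put $d(z,x)=2k+1$, where $k$ is least with $z\in D_{\beta,k}$.

A counterexample of even colour lies in a single layer, contrary to the induction hypothesis. In a counterexample of odd colour with limit $x\in X_{\beta+1}\setminus X_\beta$, the whole sequence lies in one $D_{\beta,k}$. This gives $x\in X_\beta$, a contradiction.]

Take $\prec$ and $d$ from $(*)_2$, and $e$ from 3.1. In an $e$-homogeneous copy of $\omega+1$, all but finitely many terms precede the limit. So the copy is not $d$-homogeneous, and the colouring $(d,e)$ is as required. $\square_{3.2}$

**3.3 Conclusion.** Relative to the large cardinals of 2.4, the existence of a compact Hausdorff space $X$ with $X\to(\omega+1)^2_\omega$ is independent of ZFC. The existence of such a space implies that $0^\sharp$ exists.

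*Proof.* By Jensen's covering theorem (see [Je]), the assumption of 3.2 holds if $0^\sharp$ does not exist, and in particular in $L$. The other direction is 2.4. $\square_{3.3}$

**3.4 Concluding Remarks.**

1) We have not determined the exact consistency strength. Does a failure of the singular cardinal hypothesis alone suffice, after further forcing, for $X\to(\omega+1)^2_\omega$?

2) The countability of $Y$ is used in $(*)_0$ of the proof of 1.3, where $\mu^{\aleph_0}=2^\mu$ supplies the almost disjoint family. So the method does not settle the case left open in [Sh], namely the Cantor set with $n=1$ when CH fails. It also leaves open whether a Tychonoff space can satisfy $X\to_w(\omega_1)^2_\omega$.

## References

[Cu] J. Cummings, Iterated forcing and elementary embeddings, in *Handbook of Set Theory*, Springer, 2010.

[ER] P. Erdős and R. Rado, A partition calculus in set theory, *Bull. Amer. Math. Soc.* 62 (1956), 427–489.

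[Fr] H. Friedman, On closed sets of ordinals, *Proc. Amer. Math. Soc.* 43 (1974), 190–192.

[Gi] M. Gitik, Prikry-type forcings, in *Handbook of Set Theory*, Springer, 2010.

[GM] M. Gitik and M. Magidor, The singular cardinal hypothesis revisited, in *Set Theory of the Continuum*, MSRI Publications 26, Springer, 1992, 243–279.

[HJW] A. Hajnal, I. Juhász and W. Weiss, Partitioning the pairs and triples of topological spaces, *Topology Appl.* 35 (1990), 177–184.

[In] T. Inamdar, A Ramsey theorem for the reals, arXiv:2405.18431.

[Je] T. Jech, *Set Theory*, third millennium edition, Springer, 2003.

[JS] I. Juhász and S. Shelah, On partitioning the triples of a topological space, *Topology Appl.* 44 (1992), 203–208.

[KU] B. Knaster and K. Urbanik, Sur les espaces complets séparables de dimension 0, *Fund. Math.* 40 (1953), 194–202.

[RT] D. Raghavan and S. Todorcevic, Proof of a conjecture of Galvin, *Forum Math. Pi* 8 (2020); arXiv:1809.00922.

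[Sh] S. Shelah, On Arhangelskii's problem, arXiv:math/9906025. Published version: Anti-homogeneous partitions of a topological space, *Sci. Math. Jpn.* 59 (2004), 203–255.
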